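\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bl}[1]{\left\langle #1\right\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Quantum dispersionless KdV hierarchy via fermion bilinears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Wang's theorem that the non-associative Weyl
quantization of the dispersionless KdV hierarchy has commuting Hamiltonians.
In terms of free fermions the defining recursion is solved by counting, and
commutativity becomes the divisibility of $p^n-q^n$ by $p-q$. The same solution
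gives the eigenvalues.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

The dispersionless KdV hierarchy is a basic test case for the quantization of
Hamiltonian PDEs. Commuting quantum Hamiltonians for it were found by Pogrebkov
\cite{Pog} and in symplectic field theory \cite{EGH,Ros}. Dubrovin \cite{Dub}
diagonalized them on Schur polynomials, and Buryak and Rossi \cite{BR} placed
them in a general theory based on double ramification cycles.

Wang \cite{Wang} proposed a different construction. His densities are defined by
a nonlinear recursion in the Heisenberg vertex algebra, which averages the
bracketings of a power of the field. His proof that their integrals commute is
indirect. He builds a second sequence of densities from Schur polynomials, and
shows that it is commuting and obeys a linear recursion, using results of
\cite{LY,LZ}. From these two facts he then deduces that it also obeys the
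nonlinear recursion. Blot \cite{Blot} later identified Wang's hierarchy with the
meromorphic differential hierarchy of \cite{BlR}, by an argument that takes
Wang's theorem as an input.

In this paper we solve the nonlinear recursion directly, and read off
commutativity from the solution. Both steps come from one operator product of
free fermions.

Let us fix the notation and state the results. Put
\[
\mathcal A=\mathbb C[v^{(0)},v^{(1)},\dots],\qquad v=v^{(0)},\qquad
\mathcal F=\mathcal A/\partial_x\mathcal A,
\]
where $\partial_x$ is the derivation with $\partial_xv^{(k)}=v^{(k+1)}$, and
write $\int f$ for the class of $f$ in $\mathcal F$. The classical hierarchy has
the bracket and the Hamiltonians
\[
\{F,G\}=\int\frac{\delta F}{\delta v}\,\partial_x\frac{\delta G}{\delta v},
\qquad H_n^c=\int\frac{v^{n+1}}{(n+1)!},\quad n\geq0 .
\]
The Heisenberg vertex algebra $V$ is generated by a state $b$ with
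$[b_{(m)},b_{(n)}]=\hbar\,m\,\delta_{m+n,0}$. We identify it with
$\mathcal A[\hbar]$ by $v^{(k_1)}\cdots v^{(k_n)}=
k_1!\cdots k_n!\,b_{(-k_1-1)}\cdots b_{(-k_n-1)}|0\rangle$; this is the map
called $\varphi$ in \cite{Wang}. The translation operator $T$ is then
$\partial_x$, and $V/TV=\mathcal F[\hbar]$. For $F=\int f$ and $G=\int g$ set
\begin{equation}\label{eq:bracket}
[F,G]=\int g_{(0)}f .
\end{equation}

\begin{Th}[{\cite[Theorem 1.1]{Wang}}]\label{th:bracket}
Formula \eqref{eq:bracket} defines a Lie bracket on $\mathcal F[\hbar]$, and
$[F,G]=\hbar\{F,G\}+O(\hbar^2)$. It is given explicitly by the case $n=0$ of
\eqref{eq:modes} below.
\end{Th}

The non-associative Weyl quantization is the sequence
\begin{equation}\label{eq:h}
h_0=v,\qquad
h_n=\frac1n\sum_{k=0}^{n-1}\binom{n+1}{k+1}^{-1}(h_k)_{(-1)}h_{n-k-1},
\quad n\geq1 .
\end{equation}
The main theorem says that it quantizes the hierarchy.

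\begin{Th}[{\cite[Theorem 1.3]{Wang}}]\label{th:main}
The functionals $H_n=\int h_n$ satisfy $H_n|_{\hbar=0}=H_n^c$ and
$[H_m,H_n]=0$ for all $m,n\geq0$.
\end{Th}

Our proof rests on the following formula. At $\hbar=1$, write $b=\psi\chi$ for a
pair of charged free fermions. Then
\begin{equation}\label{eq:key}
(n+1)!\,h_n=\sum_{i+j=n}T^i\psi\cdot(-T)^j\chi .
\end{equation}
When \eqref{eq:key} is inserted into \eqref{eq:h}, the four-fermion terms cancel
by antisymmetry, and the remaining terms are summed by
$\sum_{j+k=m}\frac1{j+k+1}=1$.

The formula also settles the eigenvalue problem for the operators
$\hat H_n=(h_n)_{(n)}$. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$
let
\[
S_\lambda=\det(\mathbf e_{\lambda_i-i+j})_{1\leq i,j\leq\ell},\qquad
\sum_{n\in\mathbb Z}\mathbf e_nz^n=
\exp\sum_{k\geq0}\frac{\hbar^{k/2}v^{(k)}}{(k+1)!}z^{k+1}.
\]
These Schur polynomials form a basis of $\mathcal A[\hbar^{\pm1/2}]$ over
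$\mathbb C[\hbar^{\pm1/2}]$.

\begin{Th}[{\cite[Theorem 1.5]{Wang}}]\label{th:eigen}
For all $n\geq0$ and all partitions $\lambda$,
\[
\hat H_nS_\lambda=\frac{\hbar^{\frac{n+1}2}}{n+1}\sum_{r=0}^n\binom{n+1}{r}
\left(\binom{-\ell}{r+1}+\sum_{i=1}^{\ell}\binom{\lambda_i-i}{r}\right)S_\lambda .
\]
\end{Th}

The use of fermions in this subject is not new. Quantum dispersionless KdV
Hamiltonians are written as fermion bilinears in \cite{Pog,Ros,Dub}, and the
vertex operators in Wang's proof are bosonized fermions. Di~Francesco, Mathieu
and S\'en\'echal \cite{DMS} used the exclusion principle to turn nested powers
of the stress tensor at $c=-2$ into bilinears; see also
\cite[Appendix B]{Zhou}. Through the boson--fermion correspondence,
\eqref{eq:key} is equivalent to Wang's expansion of $h_n$ in hook Schur
polynomials. Our contribution is the direct derivation of \eqref{eq:key} from
\eqref{eq:h}, and the short proof of Theorem~\ref{th:main} that results.

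\subsection*{Organization of the paper}
Sect.\,\ref{sec:free} describes the two vertex algebras we need and proves
Theorem~\ref{th:bracket}. The proof of Theorem~\ref{th:main} occupies
Sects.\,\ref{sec:bilinear}--\ref{sec:commute} and uses only the textbook facts
of Sect.\,\ref{sec:basics}. Sect.\,\ref{sec:eigen} treats the eigenvalue
problem, and Sect.\,\ref{sec:conclusion} compares the argument with earlier ones.
No result of \cite{Wang} is assumed.

\section{Free fields and quantum Hamiltonian structure}\label{sec:free}

\subsection{Basics of free fields}\label{sec:basics}
We refer to \cite[Chapters 2, 3 and 5]{FBZ} and \cite{Kac} for this material. The
field of a state $a$ is $Y(a,z)=\sum_na_{(n)}z^{-n-1}$, and even states satisfy
\begin{equation}\label{eq:comm}
[a_{(m)},c_{(n)}]=\sum_{k\geq0}\binom mk(a_{(k)}c)_{(m+n-k)} .
\end{equation}

The Heisenberg vertex algebra $V=\mathcal A[\hbar]$ has vacuum $1$, and the
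fields of its variables are
\begin{equation}\label{eq:boson}
Y(v^{(r)},z)=e^{zT}v^{(r)}+\hbar\sum_{s\geq0}
\frac{(-1)^r(r+s+1)!}{z^{r+s+2}}\frac{\partial}{\partial v^{(s)}} .
\end{equation}

The vertex superalgebra $\Lambda$ of charged free fermions is the exterior
algebra on odd variables $\psi^{(i)},\chi^{(i)}$, $i\geq0$. Its vacuum is $1$,
and $T$ is the even derivation that raises upper indices by one. We write
$\psi=\psi^{(0)}$ and $\chi=\chi^{(0)}$. With derivatives acting from the left,
\begin{equation}\label{eq:fermion}
\begin{aligned}
Y(\psi^{(i)},z)&=e^{zT}\psi^{(i)}+\sum_{l\geq0}
\frac{(-1)^i(i+l)!}{z^{i+l+1}}\frac{\partial}{\partial\chi^{(l)}},\\
Y(\chi^{(j)},z)&=e^{zT}\chi^{(j)}+\sum_{k\geq0}
\frac{(-1)^j(j+k)!}{z^{j+k+1}}\frac{\partial}{\partial\psi^{(k)}} .
\end{aligned}
\end{equation}

The first term of each field is a multiplication operator. In both algebras the
field of a monomial is the normally ordered product of the fields of its
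factors: one multiplies them out and writes all derivatives to the right of all
multiplications, with a sign for each exchange of odd operators.

\subsection{Quantum Hamiltonian structure}
All modes of the Heisenberg vertex algebra can be obtained from Taylor's formula.

\begin{Prop}\label{prop:modes}
For $f,g\in\mathcal A[\hbar]$ and $n\in\mathbb Z$,
\begin{equation}\label{eq:modes}
g_{(n)}f=\sum_{m\geq0}\frac{\hbar^m}{m!}
\sum_{\substack{r_1,\dots,r_m\geq0\\ s_1,\dots,s_m\geq0}}
\frac{\prod_i(-1)^{r_i}(r_i+s_i+1)!}{d!}\,
\frac{\partial^mf}{\partial v^{(s_1)}\cdots\partial v^{(s_m)}}\,
\partial_x^{d}\frac{\partial^mg}{\partial v^{(r_1)}\cdots\partial v^{(r_m)}},
\end{equation}
where $d=2m-1-n+\sum_i(r_i+s_i)$ and terms with $d<0$ are omitted.
\end{Prop}

\begin{proof}
Write \eqref{eq:boson} as $e^{zT}v^{(r)}+D_r$. Under normal ordering the two
summands are treated as commuting variables, and $e^{zT}$ is a ring homomorphism.
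Hence
\[
Y(g,z)=\sum_{m\geq0}\frac1{m!}\sum_{r_1,\dots,r_m\geq0}
\left(e^{zT}\frac{\partial^mg}{\partial v^{(r_1)}\cdots\partial v^{(r_m)}}\right)
D_{r_1}\cdots D_{r_m}.
\]
Apply this to $f$ and take the coefficient of $z^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bracket}]
In any vertex algebra the zeroth product induces a Lie bracket on $V/TV$
\cite[Sect.\,4.1]{FBZ}. For $n=0$ the term $m=0$ of \eqref{eq:modes} is absent,
and the term $m=1$ is
$\hbar\sum_s\frac{\partial f}{\partial v^{(s)}}\,\partial_x^{s+1}\frac{\delta G}{\delta v}$.
Its integral is $\hbar\{F,G\}$.
\end{proof}

\begin{Rem}
For several fields with a constant metric $\eta^{\alpha\beta}$, the operator $D_r$
of the field $\alpha$ contains $\eta^{\alpha\beta}\partial/\partial v^{\beta,s}$.
The same proof then gives \eqref{eq:modes} with a factor
$\eta^{\alpha_i\beta_i}$ for each of the $m$ pairs of derivatives.
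\end{Rem}

\section{Fermionic form of the Weyl quantization}\label{sec:weyl}

Put $Z_n=n!\,h_{n-1}$. Then \eqref{eq:h} reads
\begin{equation}\label{eq:Z}
Z_1=b,\qquad (n-1)Z_n=\sum_{r=1}^{n-1}(Z_r)_{(-1)}Z_{n-r},\quad n\geq2 .
\end{equation}
For a number $\epsilon\neq0$, the substitution $v^{(k)}\mapsto\epsilon v^{(k)}$ is
an isomorphism from $V$ at $\sqrt\hbar=\epsilon$ to $V$ at $\sqrt\hbar=1$. It
sends $Z_n$ to $\epsilon^nZ_n$ and $S_\lambda$ to
$\epsilon^{|\lambda|}S_\lambda$. The identities we want are polynomial in
$\sqrt\hbar$ and compatible with this scaling, so it suffices to prove them at
$\sqrt\hbar=1$. We work at this value unless $\hbar$ is displayed.

\subsection{Products of fermion bilinears}\label{sec:bilinear}
Encode bilinears by polynomials, through the linear map
\[
\mathbb C[p,q]\to\Lambda,\qquad \bl{p^iq^j}=(-1)^j\psi^{(i)}\chi^{(j)} .
\]
The Leibniz rule gives
\begin{equation}\label{eq:T}
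T\bl{f}=\bl{(p-q)f}.
\end{equation}

\begin{Lem}\label{lem:ope}
Let $a=\bl{p^iq^j}$ and $c=\bl{p^kq^l}$, and let $ac$ be their exterior product.
Then
\begin{align}
a_{(-1)}c&=ac+\frac{\bl{p^{i+j+k+1}q^l}}{j+k+1}
+\frac{\bl{p^kq^{i+j+l+1}}}{i+l+1},\label{eq:minus}\\
a_{(0)}c&=\bl{(p^{i+j}-q^{i+j})\,p^kq^l}.\label{eq:zero}
\end{align}
\end{Lem}

\begin{proof}
Split $Y(\psi^{(i)},z)=A_++A_-$ and $(-1)^jY(\chi^{(j)},z)=B_++B_-$ into
multiplications and derivatives, as in \eqref{eq:fermion}. Then
$Y(a,z)=A_+B_++A_+B_--B_+A_-+A_-B_-$, and
\[
B_-c=\frac{(j+k)!}{z^{j+k+1}}(-1)^l\chi^{(l)},\qquad
A_-c=\frac{(i+l)!}{(-z)^{i+l+1}}\psi^{(k)} .
\]
The four terms therefore give
\begin{equation}\label{eq:ope}
\begin{aligned}
Y(a,z)c=(e^{zT}a)\,c&+\frac{(j+k)!}{z^{j+k+1}}\bl{e^{zp}p^iq^l}
+\frac{(i+l)!}{(-z)^{i+l+1}}\bl{e^{-zq}p^kq^j}\\
&+\frac{(-1)^{i+l}(i+l)!\,(j+k)!}{z^{i+j+k+l+2}} .
\end{aligned}
\end{equation}
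Take the coefficients of $z^0$ and $z^{-1}$.
\end{proof}

For $J=\bl{1}=\psi\chi$, the singular part of $Y(J,z)J$ is $z^{-2}$, by
\eqref{eq:ope}. So $[J_{(m)},J_{(n)}]=m\,\delta_{m+n,0}$ by \eqref{eq:comm}, and
$b\mapsto J$ defines a homomorphism of vertex algebras $V\to\Lambda$. Its kernel
is stable under the modes of $b$, hence under all $\partial/\partial v^{(s)}$,
and contains no nonzero constant. The kernel is thus zero, and we regard $V$ as a
vertex subalgebra of $\Lambda$.

\subsection{Solution of the recursion}\label{sec:solution}
Let
\[
w_n=\frac{p^n-q^n}{p-q}=\sum_{i+j=n-1}p^iq^j,\qquad n\geq0 .
\]
The next proposition is formula \eqref{eq:key}.

\begin{Prop}\label{prop:key}
We have $Z_n=\bl{w_n}$ for all $n\geq1$.
\end{Prop}

\begin{proof}
Since $\bl{w_1}=b$, it is enough to check that the $\bl{w_n}$ satisfy
\eqref{eq:Z}. For $n\geq2$,
\[
\sum_{r=1}^{n-1}\bl{w_r}_{(-1)}\bl{w_{n-r}}
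=\sum_{i+j+k+l=n-2}\bl{p^iq^j}_{(-1)}\bl{p^kq^l}.
\]
Expand each summand by \eqref{eq:minus}. The first term,
$(-1)^{j+l}\psi^{(i)}\chi^{(j)}\psi^{(k)}\chi^{(l)}$, changes sign when $i$ and
$k$ are exchanged, so these terms add up to zero. Now fix $\alpha,\beta\geq0$
with $\alpha+\beta=n-1$. The second terms contribute to $\bl{p^\alpha q^\beta}$
when $l=\beta$ and $i+j+k=\alpha-1$, with total coefficient
\[
\sum_{m=0}^{\alpha-1}\ \sum_{j+k=m}\frac1{m+1}=\alpha .
\]
The third terms contribute when $k=\alpha$ and $i+j+l=\beta-1$, and in the same
way their total coefficient is $\beta$. As $\alpha+\beta=n-1$, the sum is
$(n-1)\bl{w_n}$.
\end{proof}

\begin{Ex}
Here $Z_2=b_{(-1)}b=\bl{p+q}$. The two bracketings of the cube are
\[
b_{(-1)}Z_2=\bl{\tfrac12p^2+2pq+\tfrac12q^2},\qquad
(Z_2)_{(-1)}b=\bl{\tfrac32p^2+\tfrac32q^2},
\]
and their average is $Z_3=\bl{p^2+pq+q^2}$.
\end{Ex}

\begin{Cor}\label{cor:inV}
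Every bilinear $\bl{f}$ lies in $V$.
\end{Cor}

\begin{proof}
Substitute $q=p-(p-q)$ in $w_{n+1}$ and use \eqref{eq:T}. This gives
\begin{equation}\label{eq:triangular}
Z_{n+1}=\sum_{k=0}^n\binom{n+1}{k}(-T)^{n-k}\bl{p^k}.
\end{equation}
By induction on $n$, all $\bl{p^n}$ lie in $V$. So do the states
$T^r\bl{p^n}=\bl{(p-q)^rp^n}$, which span the bilinears.
\end{proof}

\subsection{Commutativity of quantum Hamiltonians}\label{sec:commute}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The polynomial $w_{n+1}$ is a sum of $n+1$ monomials of degree $n$. By
Proposition~\ref{prop:key}, \eqref{eq:zero} and \eqref{eq:T},
\[
(Z_{n+1})_{(0)}Z_{m+1}=(n+1)\bl{(p^n-q^n)\,w_{m+1}}=(n+1)\,T\bl{w_nw_{m+1}} .
\]
This lies in $TV$ by Corollary~\ref{cor:inV}, so $[H_m,H_n]=0$.

At $\hbar=0$ the derivatives disappear from \eqref{eq:boson}, so that
$f_{(-1)}g=fg$. Then \eqref{eq:Z} gives $Z_n=v^n$ by induction, and
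$H_n|_{\hbar=0}=H_n^c$.
\end{proof}

\subsection{Eigenvalue problem}\label{sec:eigen}
Write $Y(\psi,z)=\sum_k\psi_kz^k$ and $Y(\chi,z)=\sum_k\chi_kz^{-k-1}$, with
$k\in\mathbb Z$. Then $\psi_k\chi_l+\chi_l\psi_k=\delta_{k,l}$, and the other
anticommutators vanish. In this subsection we use the classical description of
Schur polynomials under the embedding $V\subset\Lambda$
\cite[Theorem 6.1]{KR}:
\begin{equation}\label{eq:schur}
S_\lambda=\psi_{\lambda_1-1}\cdots\psi_{\lambda_\ell-\ell}\,
\chi_{-\ell}\cdots\chi_{-1}\,1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:eigen}]
By Proposition~\ref{prop:key},
\[
Y(Z_{n+1},z)=\sum_{i+j=n}\no{\partial_z^iY(\psi,z)\,(-\partial_z)^jY(\chi,z)}.
\]
The coefficient of $z^{-n-1}$ involves only the operators $\no{\psi_k\chi_k}$.
The summand $(i,j)$ contributes such an operator with the factor
$k(k-1)\cdots(k-i+1)\cdot(k+1)\cdots(k+j)=n!\binom{k+j}{n}$. Hence
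\[
\hat H_n=\sum_{k\in\mathbb Z}E_n(k)\,\no{\psi_k\chi_k},\qquad
E_n(k)=\frac1{n+1}\sum_{j=0}^n\binom{k+j}{n}
=\frac1{n+1}\sum_{r=0}^n\binom{n+1}{r}\binom kr,
\]
where the last step is Vandermonde's identity followed by summation over $j$.
Thus $\hat H_n1=0$, $[\hat H_n,\psi_k]=E_n(k)\psi_k$ and
$[\hat H_n,\chi_k]=-E_n(k)\chi_k$. By \eqref{eq:schur}, $S_\lambda$ is an
eigenvector with eigenvalue
$\sum_{i=1}^\ell\bigl(E_n(\lambda_i-i)-E_n(-i)\bigr)$. This is the stated value,
because $\sum_{i=1}^\ell\binom{-i}{r}=-\binom{-\ell}{r+1}$.
\end{proof}

Two formulas that serve as steps in Wang's proof are now corollaries.

\begin{Prop}[{\cite[Propositions 1.2 and 1.6]{Wang}}]\label{prop:formulas}
For $n\geq0$,
\[
h_n=\frac1{n+1}\sum_{j=0}^n\binom nj^{-1}S_{(n-j+1,1^j)},\qquad
\mathcal Dh_n=(n+1)(n+2)\,h_{n+1},
\]
where
\[
\mathcal D=\sum_{s,t\geq0}\left(
\frac{(s+t+1)!}{s!\,t!}v^{(s)}v^{(t)}\frac{\partial}{\partial v^{(s+t)}}
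+\hbar\frac{(s+1)!\,(t+1)!}{(s+t+2)!}v^{(s+t+2)}
\frac{\partial^2}{\partial v^{(s)}\partial v^{(t)}}\right).
\]
\end{Prop}

\begin{proof}
For a hook, \eqref{eq:schur} reduces to
$S_{(i+1,1^j)}=(-1)^j\psi_i\chi_{-j-1}1=\bl{p^iq^j}/(i!\,j!)$. The first formula
is therefore Proposition~\ref{prop:key}.

From \eqref{eq:modes} we get $Z_3=v^3+\frac\hbar2v^{(2)}$, and then
$(Z_3)_{(1)}=3\hbar\mathcal D$. Summing the coefficient of $z^{-2}$ in
\eqref{eq:ope} over $i+j=2$ gives
\[
\mathcal D\bl{p^kq^l}=\bl{(k+1)p^{k+1}q^l+(l+1)p^kq^{l+1}} .
\]
Hence $\mathcal DZ_n=nZ_{n+1}$, which is the second formula.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof above reverses the order of the one in \cite{Wang}. There,
commutativity of an auxiliary sequence is needed in order to identify it with
the $h_n$. Here the $h_n$ are computed first, from their definition. As a result,
Theorem~\ref{th:main} needs neither symmetric functions, nor the action of
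$W$-type operators on them \cite{LY}, nor the operator $\mathcal D$. The passage
from commuting operators to commuting functionals, for which Wang uses
\cite{LZ}, is not needed either, since the bracket of two densities appears as
an explicit total derivative.

The computation also shows why the recursion \eqref{eq:h} works. The bilinears
span the $W_{1+\infty}$ currents \cite{FKRW}, and they are not closed under the
normally ordered product. In \eqref{eq:Z} all splittings of $n$ have the same
weight, which makes the sum symmetric in $i$ and $k$ and removes the four-fermion
terms.

Finally, let us compare $H_n$ with the Hamiltonians of \cite{BR,Dub}, in the
normalization of \cite[Sect.\,4]{Wang}:
\[
1+\sum_{n\geq0}h_n^{BR}z^{n+1}=\exp\bigl(z\,s(\sqrt\hbar\,z\partial_x)v\bigr),
\qquad s(t)=\frac{e^{t/2}-e^{-t/2}}{t}.
\]
Since $\bl{p^n}=n!\,S_{(n+1)}$, formula \eqref{eq:triangular} gives
$H_n=\int\mathbf e_{n+1}$. The generating series of the $\mathbf e_n$ is obtained
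from the series above by applying the ring homomorphism
$e^{\sqrt\hbar\,z\partial_x/2}$, which does not change integrals. Hence
$H_n=\int h_n^{BR}$, as Wang conjectured. A comparison with the double
ramification hierarchy was obtained earlier, by other means, in \cite{Blot,BlR}.

\end{document}
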